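\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumpt}{Assumption}
\renewcommand{\theassumpt}{$\mathbf{A_{\arabic{assumpt}}}$}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Existence and smoothing via linear comparison]{Fractional porous medium equation under nonnegative Ricci curvature: a short proof of existence and smoothing via linear comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Von Criegern, Grillo and Monticelli recently proved existence of weak dual solutions, together with local and global smoothing estimates, for the fractional porous medium equation on $s$-nonparabolic manifolds with nonnegative Ricci curvature. We give a short proof of these theorems in their full generality. By convexity, the Green potential of a solution is a subsolution of a linear fractional heat equation whose diffusion coefficient can be chosen freely. This bounds the solution pointwise in terms of its initial datum alone. Each smoothing estimate then follows by choosing one parameter, with no absorption argument and no iteration. Existence follows by monotone convergence in an identity between nonnegative functions.
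\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected Riemannian manifold of dimension $n$, complete, noncompact and without boundary, with $\operatorname{Ric}\geq0$. Given $m>1$ and $s\in(0,1]$ with $n>2s$, we consider nonnegative solutions of the \textit{Fractional Porous Medium Equation}
\begin{equation}\label{maineq}
\begin{cases}
\partial_t u+(-\Delta)^s(u^m)=0 & \text{in }(0,\infty)\times M,\\
u(0)=u_0 & \text{in }M.
\end{cases}
\end{equation}
We suppose that $A:=(-\Delta)^s$ has a finite Green function $G$, and we write $Gv$ for the potential of a function $v$.

For the Euclidean theory of \eqref{maineq} we refer to \cite{DQRV}. The use of the potential $Gu$ as an unknown originates with Pierre \cite{Pierre}. Bonforte and V\'azquez \cite{BV} introduced weak dual solutions and turned Green function bounds into smoothing estimates. Their method was carried to hyperbolic space in \cite{BBGG}, to a wider class of noncompact manifolds in \cite{BBGM}, and to graphs in \cite{BSV}. Bonforte and Endal \cite{BE} developed it for general operators on $\mathbb R^n$, and showed in particular that linear ultracontractivity implies nonlinear smoothing.

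Under the condition $\operatorname{Ric}\geq0$, the case $s=1$ was studied by Grillo, Monticelli and Punzo \cite{GMP}. The whole range $s\in(0,1]$ was then treated by von Criegern, Grillo and Monticelli \cite{CGM}. They construct solutions for all nonnegative data in a Green-weighted space, and prove smoothing estimates that are local in general and global under two further assumptions. The purpose of this article is to give a simpler proof of their main results, namely \cite[Theorems 3.1, 3.3, 3.10 and Corollaries 3.5, 3.11]{CGM}, for the same solutions and under the same hypotheses. We do not revisit their optimality examples or their extension to other nonlinearities.

The Green function method rests on the inequality of Bonforte and V\'azquez
\begin{equation}\label{eq:BV}
(m-1)\,t\,u^m(t)\leq Gu(t),
\end{equation}
which has the unknown on both sides. One usually splits the potential into a near and a far part, bounds the near part by a supremum of $u(t)$, and absorbs it into the left-hand side. For local estimates that supremum is taken over a larger set, so in \cite{CGM} the step is iterated along two different families of expanding sets.

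We bound the right-hand side of \eqref{eq:BV} by solving a linear equation instead. The potential $U=Gu$ satisfies $\partial_tU=-u^m$ and $AU=u$. For every $b>0$, Young's inequality gives $bu-u^m\leq\kappa_b:=(m-1)(b/m)^{m/(m-1)}$, that is,
\[
\partial_tU+bAU\leq\kappa_b .
\]
Hence $U(t)\leq e^{-btA}Gu_0+\kappa_bt$. The kernel of $e^{-btA}G$ is the Green function with its singularity cut off at distance $(bt)^{1/(2s)}$. All the smoothing estimates now come from choosing $b$.

Replacing a convex nonlinearity by its tangent lines is a standard device for Hamilton--Jacobi--Bellman equations, see \cite{FS}, but we are not aware of its earlier use for these estimates. From the works above we keep \eqref{eq:BV}, the construction by monotone limits of mild solutions, and the idea, found in \cite{BBGM,GMP,CGM}, of comparing the weight with the potential of a test function. We do not need the quasi-metric property of $G$, pole-dependent volume conditions, or approximation of Dirac masses. No result of \cite{CGM} is used. Apart from linear semigroup theory, we rely only on the Bishop--Gromov and Li--Yau inequalities and on the theorems of Brezis--Strauss and Crandall--Liggett.

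Section~\ref{S2} fixes the setting and Section~\ref{S3} contains the statements. Section~\ref{S4} proves the kernel estimates. In Section~\ref{S5} we derive the potential identity and the linear comparison for mild solutions, and in Section~\ref{S6} we deduce the main results. Appendix~\ref{app} recalls the classical construction of mild solutions.

\section{Preliminaries and Assumptions}\label{S2}

\noindent\textbf{Notation.} We write $\mu$ for the volume measure, $d$ for the distance, $V(x,r):=\mu(B_r(x))$, $\|\cdot\|_p$ for the norm of $L^p(M)$, and $a\vee b:=\max\{a,b\}$. The positive constants $c,C$ depend only on $n,s,m$, unless a further dependence is indicated. The symbol $\asymp$ denotes a two-sided bound with such constants.

\subsection{The Heat Kernel and the Fractional Green Function}
The Bishop--Gromov theorem states that
\begin{equation}\label{eq:BG}
r\longmapsto r^{-n}V(x,r)\quad\text{is nonincreasing and at most }\omega_n ,
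\end{equation}
where $\omega_n$ is the volume of the Euclidean unit ball. By Li and Yau \cite{LY}, the heat kernel satisfies
\begin{equation}\label{eq:LY}
\frac{c}{V(x,\sqrt t)}\,e^{-d(x,y)^2/(3t)}\leq p_t(x,y)\leq\frac{C}{V(x,\sqrt t)}\,e^{-d(x,y)^2/(5t)} .
\end{equation}
We assume throughout that $M$ is \emph{$s$-nonparabolic}, meaning that
\[
G(x,y):=\frac1{\Gamma(s)}\int_0^\infty p_t(x,y)\,t^{s-1}\,dt<\infty\qquad\text{for }x\neq y,
\]
and we put $Gv(x):=\int_MG(x,y)v(y)\,d\mu(y)$.

Let $\eta$ be the probability measure on $(0,\infty)$ with Laplace transform $e^{-\lambda^s}$; thus $\eta=\delta_1$ if $s=1$. By subordination \cite[Section 4.3]{Jacob}, the semigroup $P_t:=e^{-tA}$ has the symmetric kernel
\[
q_t(x,y)=\int p_{\sigma t^{1/s}}(x,y)\,d\eta(\sigma).
\]
It preserves positivity, satisfies $P_t1\leq1$, and is a strongly continuous contraction semigroup on $L^1(M)$ and $L^2(M)$. From now on $-A$ is its generator in $L^1(M)$, a closed operator with dense domain $D(A)$. For $a>0$, Tonelli's theorem gives
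\begin{equation}\label{eq:moments}
\int\sigma^{-a}\,d\eta(\sigma)=\frac1{\Gamma(a)}\int_0^\infty\lambda^{a-1}e^{-\lambda^s}\,d\lambda=\frac{\Gamma(a/s)}{s\,\Gamma(a)} .
\end{equation}
The substitution $r=\sigma t^{1/s}$ and \eqref{eq:moments} with $a=s$ show that
\begin{equation}\label{eq:Gq}
G(x,y)=\int_0^\infty q_t(x,y)\,dt .
\end{equation}

\subsection{Geometric Assumptions}
All our estimates are expressed through the decreasing function
\[
g_x(R):=\int_R^\infty\frac{r^{2s-1}}{V(x,r)}\,dr,\qquad R>0,
\]
which is finite by Lemma~\ref{lem:kernel} below. The next two conditions, taken from \cite{CGM}, enter only in the global results.

\begin{assumpt}\label{A1}
$\inf_{x\in M}V(x,1)>0$.
\end{assumpt}

\begin{assumpt}\label{A2}
There are $\gamma>0$, $R_0\geq1$ and a continuous $f\colon[1,\infty)\to(0,\infty)$, with $r^{2s-1}f(r)$ increasing and $\int_1^\infty dr/f(r)<\infty$, such that
\[
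\frac{r^{2s-1}f(r)}{V(x,r)}\leq\gamma\,\frac{R^{2s-1}f(R)}{V(x,R)}\qquad\text{for all }x\in M,\ r\geq R\geq R_0 .
\]
\end{assumpt}

\subsection{Weighted Spaces and Weak Dual Solutions}
For $x\in M$ set
\[
\|v\|_{G,x}:=\int_{B_1(x)}|v|\,d\mu+\int_{M\setminus B_1(x)}|v|\,G(x,\cdot)\,d\mu,
\qquad
\|v\|_G:=\sup_{x\in M}\|v\|_{G,x}.
\]
The spaces of measurable functions for which these norms are finite are denoted by $L^1_{G,x}$ and $L^1_G$. We fix a point $o\in M$.

\begin{defn}\label{defn:wds}
Let $0\leq u_0\in L^1_{G,o}$. A \emph{weak dual solution} of \eqref{maineq} is a measurable $u\geq0$ such that, for all $T>0$:
\begin{enumerate}
\item[(i)] $u\in C([0,T];L^1_{G,x})$ for every $x\in M$, and $u(0)=u_0$;
\item[(ii)] $u^m\in L^1((0,T)\times K)$ for every compact $K\subset M$;
\item[(iii)] for every $\psi\in C^1_c((0,T);L^\infty(M))$ vanishing outside a compact subset of $M$,
\[
\int_0^T\!\!\int_M\partial_t\psi\;Gu\,d\mu\,dt=\int_0^T\!\!\int_Mu^m\psi\,d\mu\,dt .
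\]
\end{enumerate}
\end{defn}

\subsection{Mild Solutions}
Let $X$ be the set of nonnegative functions in $L^1(M)\cap L^\infty(M)$. The following fact is classical, see \cite{CP}. For completeness we derive it in Appendix~\ref{app}.

\begin{prop}\label{prop:mild}
For $\phi\in X$ and $\delta>0$ there is a unique $v=J_\delta\phi\in X$ with $v^m\in D(A)$ and $v+\delta A(v^m)=\phi$. One has
\[
\|J_\delta\phi\|_\infty\leq\|\phi\|_\infty,\qquad\|(J_\delta\phi-J_\delta\hat\phi)_+\|_1\leq\|(\phi-\hat\phi)_+\|_1 .
\]
As $\delta\to0$, the Euler approximations $J_\delta^{\lceil t/\delta\rceil}\phi$ converge in $L^1(M)$, locally uniformly in $t\geq0$, to a continuous curve $t\mapsto S_t\phi$.
\end{prop}

The curve $S_t\phi$ is the \emph{mild solution} with datum $\phi$. Both inequalities pass to the limit, so $S_t$ preserves order and is an $L^1$-contraction on $X$.

\section{Statements of the Main Results}\label{S3}

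\begin{thm}[Existence of Weak Dual Solutions]\label{thm:existence}
Let $0\leq u_0\in L^1_{G,o}$, and let $u_{0,k}\in X$ increase to $u_0$ almost everywhere. Then $u(t):=\lim_kS_tu_{0,k}$ is a weak dual solution of \eqref{maineq}, and it does not depend on the sequence $(u_{0,k})$.
\end{thm}

Such sequences exist; for instance $u_{0,k}=\min\{u_0,k\}\mathbf 1_{B_k(o)}$. As in \cite{CGM}, the smoothing estimates concern this solution $u$. If $u_0=0$ then $u=0$, so we assume below that $u_0\neq0$. The next theorem is the source of all the others.

\begin{thm}[Pointwise Estimate]\label{thm:pointwise}
Let $0\leq u_0\in L^1_{G,o}$. For all $t,\tau>0$,
\begin{equation}\label{eq:pointwise}
u^m(t)\leq\frac1{(m-1)t}\int_\tau^\infty P_ru_0\,dr+\Big(\frac{\tau}{mt}\Big)^{\frac m{m-1}}\qquad\text{a.e. in }M.
\end{equation}
Consequently, for all $t,R>0$ and almost every $x\in M$,
\begin{equation}\label{eq:master}
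u^m(t,x)\leq\frac Ct\int_Mg_x\big(R\vee d(x,y)\big)\,u_0(y)\,d\mu(y)+\Big(\frac{R^{2s}}t\Big)^{\frac m{m-1}} .
\end{equation}
\end{thm}

To state the smoothing estimates, define for $t,N>0$
\[
\Theta(t,N):=
\begin{cases}
t^{-\frac n{n(m-1)+2s}}\,N^{\frac{2s}{n(m-1)+2s}} & \text{if }t\leq N^{-(m-1)},\\[2pt]
t^{-1/m}\,N^{1/m} & \text{if }t\geq N^{-(m-1)},
\end{cases}
\]
and for $R\geq1$
\[
h_o(R):=V(o,R)\,g_o(R)+\frac{R^{2s}}{2s},\qquad\theta_o(R):=V(o,R)\,h_o(R)^{\frac1{m-1}} .
\]

\begin{thm}[Local Smoothing Estimates]\label{thm:local}
Let $K\subset M$ be compact and nonempty.

\textbf{Short- and long-time behavior.} For all $t>0$,
\begin{align}
\|u(t)\|_{L^\infty(K)}&\leq C_K\,\Theta(t,\|u_0\|_1)&&\text{if }u_0\in L^1(M),\label{eq:loc1}\\
\|u(t)\|_{L^\infty(K)}&\leq C_{K,o}\,\Theta(t,\|u_0\|_{G,o})&&\text{if }u_0\in L^1_{G,o}.\label{eq:loc2}
\end{align}

\textbf{Refined long-time behavior.} Let $u_0\in L^1(M)$ and $R_{K,o}:=1\vee\max_{x\in K}d(x,o)$. For all $t>0$ and $R\geq R_{K,o}$,
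\begin{equation}\label{eq:loc3}
\|u(t)\|_{L^\infty(K)}\leq C\Big(\frac{h_o(R)}t\Big)^{\frac1{m-1}}\Big(1+\frac{t^{\frac1{m-1}}\|u_0\|_1}{\theta_o(R)}\Big)^{\frac1m},
\end{equation}
with $C=C(n,s,m)$. In particular, for $t\geq\theta_o(R_{K,o})^{m-1}\|u_0\|_1^{-(m-1)}$,
\begin{equation}\label{eq:loc4}
\|u(t)\|_{L^\infty(K)}\leq C\,t^{-\frac1{m-1}}\Big[h_o\Big(\theta_o^{-1}\big(t^{\frac1{m-1}}\|u_0\|_1\big)\Big)\Big]^{\frac1{m-1}} .
\end{equation}
\end{thm}

\begin{cor}[Global Smoothing Estimates]\label{cor:global}
Suppose that \ref{A1} and \ref{A2} hold.

\textbf{Short- and long-time behavior.} For all $t>0$,
\begin{align}
\|u(t)\|_\infty&\leq C_M\,\Theta(t,\|u_0\|_1)&&\text{if }u_0\in L^1(M),\label{eq:glob1}\\
\|u(t)\|_\infty&\leq C_M\,\Theta(t,\|u_0\|_G)&&\text{if }u_0\in L^1_G.\label{eq:glob2}
\end{align}

\textbf{Refined long-time behavior.} Set
\[
h(R):=R^{2s-1}f(R)\int_R^\infty\frac{dr}{f(r)}+\frac{R^{2s}}{2s},\qquad F(R):=\inf_{x\in M}V(x,R),\qquad\theta:=F\,h^{\frac1{m-1}} .
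\]
If $u_0\in L^1(M)$, then \eqref{eq:loc3} and \eqref{eq:loc4} hold with $M,R_0,h,\theta$ in place of $K,R_{K,o},h_o,\theta_o$, and with $C=C(n,s,m,\gamma)$.
\end{cor}

In these statements $\theta_o^{-1}(a)$ may be any $R\geq R_{K,o}$ with $\theta_o(R)=a$, and similarly for $\theta$.

\section{Estimates on the Green Function}\label{S4}

Part (i) of the first lemma is known; see \cite{LY} for $s=1$, and \cite[Section 2]{CGM} and the references there for $s<1$. We include its short proof.

\begin{lem}\label{lem:kernel}
For $x\neq y$ and $t,r,R>0$ the following hold.
\begin{enumerate}
\item[(i)] $G(x,y)\asymp g_x(d(x,y))$. In particular $g_x$ is finite, and $V(x,r)\to\infty$ as $r\to\infty$.
\item[(ii)] $q_t(x,y)\leq C/V(x,t^{1/(2s)})$, and $\displaystyle\int_{R^{2s}}^\infty q_t(x,y)\,dt\leq C\,g_x\big(R\vee d(x,y)\big)$.
\item[(iii)] $g_x(r)\leq(R/r)^{n-2s}g_x(R)$ if $r\leq R$, and $g_x(R)\leq2^ng_y(R)$ if $R\geq d(x,y)$.
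\end{enumerate}
\end{lem}

\begin{proof}
Write $d=d(x,y)$.

(i) By \eqref{eq:LY}, $\int_{d^2}^\infty p_t(x,y)t^{s-1}\,dt\asymp g_x(d)$. By \eqref{eq:LY} and \eqref{eq:BG}, the remaining part of the integral is at most
\[
\frac C{V(x,d)}\int_0^{d^2}\Big(\frac{d^2}t\Big)^{n/2}e^{-d^2/(5t)}\,t^{s-1}\,dt\leq\frac{Cd^{2s}}{V(x,d)}\leq C\int_d^{2d}\frac{r^{2s-1}}{V(x,r)}\,dr\leq Cg_x(d).
\]

(ii) Put $r=t^{1/(2s)}$. By \eqref{eq:LY}, \eqref{eq:BG} and \eqref{eq:moments},
\[
q_t(x,y)\leq C\int\frac{d\eta(\sigma)}{V(x,r\sqrt\sigma)}\leq\frac C{V(x,r)}\int(1+\sigma^{-n/2})\,d\eta(\sigma)\leq\frac C{V(x,r)} .
\]
Integration over $t>R^{2s}$ gives the bound $Cg_x(R)$. The bound $Cg_x(d)$ follows from \eqref{eq:Gq} and (i).

(iii) The function $r^{n-2s}g_x(r)=\int_1^\infty r^nV(x,\sigma r)^{-1}\sigma^{2s-1}\,d\sigma$ is nondecreasing by \eqref{eq:BG}. For $r\geq d$ one has $V(y,r)\leq V(x,2r)\leq2^nV(x,r)$.
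\end{proof}

We now introduce the weight
\[
W_x(y):=g_x\big(1\vee d(x,y)\big)\leq g_x(1).
\]
On $B_1(x)$ it equals $g_x(1)$, which is at least $c$ by \eqref{eq:BG}. Outside $B_1(x)$ it is comparable with $G(x,\cdot)$. Therefore
\begin{equation}\label{eq:norm}
c\,\|v\|_{G,x}\leq\int_M|v|\,W_x\,d\mu\leq C\,g_x(1)\,\|v\|_{G,x},
\end{equation}
and $L^1(M)$ embeds continuously in $L^1_{G,x}$.

\begin{lem}\label{lem:weight}
Let $\rho\geq1$ and let $o\in M$ be any point.
\begin{enumerate}
\item[(i)] If $d(x,o)\leq\rho$, then $C_\rho^{-1}W_o\leq W_x\leq C_\rho W_o$. Hence the space $L^1_{G,o}$ is the same for all $o$.
\item[(ii)] For every measurable $v\geq0$,
\[
c_{\rho,o}\|v\|_{G,o}\leq\int_{B_\rho(o)}Gv\,d\mu\leq C_{\rho,o}\|v\|_{G,o}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $r=\rho+d(o,y)$. Then $1\vee d(x,y)\leq r\leq3\rho\,(1\vee d(x,y))$, so Lemma~\ref{lem:kernel}(iii) yields
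\[
W_x(y)\leq(3\rho)^{n-2s}g_x(r)\leq2^n(3\rho)^{n-2s}g_o(r)\leq2^n(3\rho)^{n-2s}W_o(y).
\]
The roles of $x$ and $o$ can be exchanged.

(ii) Put $B=B_\rho(o)$. By Tonelli's theorem and \eqref{eq:norm}, it suffices to compare $G\mathbf 1_B$ with $W_o$. For $x\in B$ we have $G(x,y)\geq cW_x(y)\geq c_\rho W_o(y)$, which gives the lower bound. If $x\in B$ and $y\notin B_{\rho+1}(o)$, then $G(x,y)\leq CW_x(y)\leq C_\rho W_o(y)$, which gives the upper bound for these $y$. If $y\in B_{\rho+1}(o)$, then \eqref{eq:Gq} and Lemma~\ref{lem:kernel}(ii) give
\[
G\mathbf 1_B(y)\leq\int_0^1P_t\mathbf 1_B(y)\,dt+C\int_BW_x(y)\,d\mu(x)\leq1+C_\rho\,\mu(B)\,W_o(y).
\]
This is enough, since $W_o(y)\geq g_o(\rho+1)>0$ for such $y$.
\end{proof}

\section{Properties of Mild Solutions}\label{S5}

In this section $u_0\in X$, $u(t)=S_tu_0$, and
\[
z(t):=\int_0^tu^m(r)\,dr .
\]
The map $v\mapsto v^m$ is $L^1$-Lipschitz on uniformly bounded subsets of $X$, so $z\in C^1([0,\infty);L^1(M))$. Relations between functions on $M$ hold almost everywhere, for each fixed time.

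\begin{lem}\label{lem:identity}
For every $t\geq0$ one has $z(t)\in D(A)$, $Az(t)=u_0-u(t)$, and
\begin{equation}\label{eq:identity}
Gu(t)+\int_0^tu^m(r)\,dr=Gu_0 .
\end{equation}
\end{lem}

\begin{proof}
Adding the first $\ell=\lceil t/\delta\rceil$ Euler steps, we get
\[
A\Big(\delta\sum_{j=1}^\ell(J_\delta^ju_0)^m\Big)=u_0-J_\delta^\ell u_0 .
\]
As $\delta\to0$, the argument of $A$ tends to $z(t)$ and the right-hand side tends to $u_0-u(t)$, both in $L^1(M)$. Since $A$ is closed, the first two claims follow. Consequently
\[
z(t)-P_Tz(t)=\int_0^TP_ru_0\,dr-\int_0^TP_ru(t)\,dr .
\]
Let $T\to\infty$. By \eqref{eq:Gq} the two integrals increase to $Gu_0$ and $Gu(t)$, which are finite almost everywhere by Lemma~\ref{lem:weight}(ii). By Lemma~\ref{lem:kernel}, $P_Tz(t)(x)\leq C\|z(t)\|_1/V(x,T^{1/(2s)})\to0$.
\end{proof}

The second inequality in the next proposition is the linear comparison described in the Introduction. The first is \eqref{eq:BV}, and comes from the scaling argument of B\'enilan and Crandall \cite{BC}.

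\begin{prop}\label{prop:key}
For all $t,\tau>0$,
\begin{equation}\label{eq:key}
(m-1)\,t\,u^m(t)\leq Gu(t)\leq\int_\tau^\infty P_ru_0\,dr+(m-1)\,t\,\Big(\frac\tau{mt}\Big)^{\frac m{m-1}} .
\end{equation}
\end{prop}

\begin{proof}
Uniqueness in Proposition~\ref{prop:mild} gives $J_\delta(\lambda\phi)=\lambda J_{\lambda^{m-1}\delta}\phi$ for $\lambda>0$. Thus $\lambda u(\lambda^{m-1}t)=S_t(\lambda u_0)\geq u(t)$ for $\lambda\geq1$. In other words, $u(r)\geq(t/r)^{1/(m-1)}u(t)$ for $r\geq t$. By \eqref{eq:identity}, for $T>t$,
\[
Gu(t)=Gu(T)+\int_t^Tu^m(r)\,dr\geq u^m(t)\int_t^T\Big(\frac tr\Big)^{\frac m{m-1}}dr .
\]
The last integral tends to $(m-1)t$ as $T\to\infty$, which proves the first inequality.

For the second, let $b=\tau/t$ and $\kappa:=\max_{\xi\geq0}(b\xi-\xi^m)=(m-1)(b/m)^{m/(m-1)}$. By Lemma~\ref{lem:identity},
\[
z'+bAz=u^m-bu+bu_0\geq bu_0-\kappa .
\]
Since $z$ is $C^1$ in $L^1(M)$ with values in $D(A)$, the function $r\mapsto P_{b(t-r)}z(r)$ has the continuous derivative $P_{b(t-r)}(z'+bAz)(r)$. We integrate over $(0,t)$, using $z(0)=0$, the positivity of $P_r$ and $P_r1\leq1$:
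\[
z(t)\geq b\int_0^tP_{b(t-r)}u_0\,dr-\kappa t=\int_0^\tau P_ru_0\,dr-\kappa t .
\]
It remains to insert this in $Gu(t)=\int_0^\infty P_ru_0\,dr-z(t)$.
\end{proof}

\section{Proof of the Main Results}\label{S6}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The mild solutions $u_k(t):=S_tu_{0,k}$ increase with $k$. By monotone convergence, \eqref{eq:identity} holds for their limit $u$ and the datum $u_0$. Its right-hand side is locally integrable by Lemma~\ref{lem:weight}(ii), and both terms on the left are nonnegative. This proves condition (ii) of Definition~\ref{defn:wds}. It also shows that, for each compact $K$, the map $t\mapsto Gu(t)\in L^1(K)$ is a primitive of $-u^m$. An integration by parts in time gives condition (iii).

Subtracting the identities for $u$ and $u_k$, we find
\[
G\big(u(t)-u_k(t)\big)\leq G(u_0-u_{0,k}).
\]
Integrate over $B_1(x)$ and apply Lemma~\ref{lem:weight} with pole $x$. By dominated convergence,
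\[
\sup_{t\geq0}\|u(t)-u_k(t)\|_{G,x}\leq C_x\|u_0-u_{0,k}\|_{G,x}\longrightarrow0 .
\]
Each $u_k$ is continuous with values in $L^1(M)\hookrightarrow L^1_{G,x}$, so condition (i) holds.

Finally, let $\hat u$ arise from another sequence $(\hat u_{0,j})$. As $j\to\infty$, $\min\{\hat u_{0,j},u_{0,k}\}\to u_{0,k}$ in $L^1(M)$. Hence $\hat u(t)\geq\lim_jS_t\min\{\hat u_{0,j},u_{0,k}\}=u_k(t)$. Thus $\hat u\geq u$, and equality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Apply \eqref{eq:key} to $u_k$, use $u_{0,k}\leq u_0$, and let $k\to\infty$. This gives \eqref{eq:pointwise}. For \eqref{eq:master}, take $\tau=R^{2s}$ and use Lemma~\ref{lem:kernel}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local} and Corollary~\ref{cor:global}]
We first note that, under \ref{A1} and \ref{A2}, for all $x\in M$ and $R\geq R_0$,
\begin{equation}\label{eq:gA2}
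g_x(R)=\int_R^\infty\frac{r^{2s-1}f(r)}{V(x,r)}\,\frac{dr}{f(r)}\leq\gamma\,\frac{h(R)}{F(R)}<\infty .
\end{equation}
By Lemma~\ref{lem:kernel}(iii), it follows that $\sup_xg_x(1)<\infty$ in that case.

\medskip\noindent\emph{Short- and long-time estimates.}
Let $E$ be the set, $K$ or $M$, and let $N$ be the norm of $u_0$ appearing in one of \eqref{eq:loc1}, \eqref{eq:loc2}, \eqref{eq:glob1}, \eqref{eq:glob2}. In each case there is a $\Lambda$, independent of $u_0$, such that
\[
\int_Mu_0\,W_x\,d\mu\leq\Lambda N\qquad\text{for all }x\in E .
\]
Indeed, for \eqref{eq:loc2} this follows from Lemma~\ref{lem:weight}(i) and \eqref{eq:norm}. For \eqref{eq:loc1}, the same lemma with a pole $x_0\in K$ gives $W_x\leq C_Kg_{x_0}(1)$. For \eqref{eq:glob1} and \eqref{eq:glob2} we use $W_x\leq g_x(1)$ and \eqref{eq:norm} respectively, together with $\sup_xg_x(1)<\infty$.

If $R\leq1$, then $g_x(R\vee d(x,y))\leq R^{2s-n}W_x(y)$ by Lemma~\ref{lem:kernel}(iii). So \eqref{eq:master} gives
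\[
\|u(t)\|_{L^\infty(E)}^m\leq C\Lambda\,\frac{NR^{2s-n}}t+\Big(\frac{R^{2s}}t\Big)^{\frac m{m-1}},\qquad0<R\leq1 .
\]
When $tN^{m-1}\leq1$, choose $R$ so that $R^{n(m-1)+2s}=tN^{m-1}$. Then $R^{2s}/t=(NR^{-n})^{m-1}$, and the right-hand side equals $(C\Lambda+1)(NR^{-n})^m=(C\Lambda+1)\Theta(t,N)^m$. When $tN^{m-1}\geq1$, choose $R=1$ and note that $t^{-m/(m-1)}\leq N/t=\Theta(t,N)^m$. All four estimates are proved.

\medskip\noindent\emph{Refined estimates.}
Let $x\in K$ and $R\geq R_{K,o}$. Then $g_x(R)\leq2^ng_o(R)\leq2^nh_o(R)/V(o,R)$ by Lemma~\ref{lem:kernel}(iii), and $R^{2s}\leq2s\,h_o(R)$. Since $g_x$ is decreasing, \eqref{eq:master} gives
\[
\|u(t)\|_{L^\infty(K)}^m\leq C\bigg[\frac{h_o(R)\|u_0\|_1}{t\,V(o,R)}+\Big(\frac{h_o(R)}t\Big)^{\frac m{m-1}}\bigg]
=C\Big(\frac{h_o(R)}t\Big)^{\frac m{m-1}}\bigg[\frac{t^{\frac1{m-1}}\|u_0\|_1}{\theta_o(R)}+1\bigg],
\]
which is \eqref{eq:loc3}. The function $\theta_o$ is continuous and tends to infinity. In the stated range of times we can therefore pick $R\geq R_{K,o}$ with $\theta_o(R)=t^{1/(m-1)}\|u_0\|_1$, and we obtain \eqref{eq:loc4}.

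The global versions follow from the same computation, with \eqref{eq:gA2} as the bound for $g_x(R)$. The function $\theta$ is continuous because $F(R)$ is nondecreasing while $R^{-n}F(R)$ is nonincreasing, and it tends to infinity by \ref{A1}.
\end{proof}

\begin{rmk}
The proof of \eqref{eq:glob1} and \eqref{eq:glob2} uses \ref{A1} and \ref{A2} only through $\sup_xg_x(1)<\infty$. Explicit rates can also be read directly from \eqref{eq:master}. Suppose that $V(x,r)\geq c_Mr^\lambda$ for all $x\in M$ and $r\geq1$, with $\lambda>2s$. Then $g_x(R)\leq C_MR^{2s-\lambda}$ for $R\geq1$, and the choice $R^{\lambda(m-1)+2s}=t\|u_0\|_1^{m-1}$ gives, without \ref{A2},
\[
\|u(t)\|_\infty\leq C_M\,t^{-\frac\lambda{\lambda(m-1)+2s}}\,\|u_0\|_1^{\frac{2s}{\lambda(m-1)+2s}}\qquad\text{for }t\geq\|u_0\|_1^{-(m-1)} .
\]
\end{rmk}

\appendix

\section{Proof of the Classical Facts on Mild Solutions}\label{app}

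Nothing in this appendix is new, and it uses no geometry. We need two published theorems.

\smallskip\noindent\emph{Brezis--Strauss} \cite[Theorem 1]{BS}. Let $L$ be a closed, densely defined linear operator in $L^1$ of a measure space. Suppose that, for each $\lambda>0$, $(I+\lambda L)^{-1}$ is a contraction of $L^1$ satisfying $\sup(I+\lambda L)^{-1}\phi\leq0\vee\sup\phi$. Suppose also that $\|Lw\|_1\geq\alpha\|w\|_1$ on $D(L)$ for some $\alpha>0$. If $\beta\colon\mathbb R\to\mathbb R$ is continuous and nondecreasing with $\beta(0)=0$, then $Lw+\beta(w)=\phi$ has a solution $w\in D(L)$ for every $\phi\in L^1$.

\smallskip\noindent\emph{Crandall--Liggett} \cite{CL}. Let $B$ be an operator in a Banach space. Suppose that, for all $\delta>0$, the inverse $(I+\delta B)^{-1}$ is a contraction whose domain contains $\overline{D(B)}$. Then, for $\phi\in\overline{D(B)}$, $(I+\delta B)^{-\lceil t/\delta\rceil}\phi$ converges as $\delta\to0$, locally uniformly in $t\geq0$, to a continuous curve.

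\begin{proof}[Proof of Proposition~\ref{prop:mild}]
For $w\in D(A)$ and $k\geq0$ we have $P_tw-k\leq P_t(w-k)_+$, and hence $\int_{\{w>k\}}(w-P_tw)\,d\mu\geq0$. Dividing by $t$ and letting $t\to0$ gives
\begin{equation}\label{eq:kato}
\int_{\{w>k\}}Aw\,d\mu\geq0 .
\end{equation}
Taking $w=v^m-\hat v^m$ and $k=0$, we obtain, for $v,\hat v\in X$ with $v^m,\hat v^m\in D(A)$,
\[
\|(v-\hat v)_+\|_1\leq\big\|\big(v-\hat v+\delta A(v^m-\hat v^m)\big)_+\big\|_1 .
\]
This proves uniqueness and the $L^1$ inequality.

\emph{Existence of $J_\delta\phi$.} For $\varepsilon>0$, apply the Brezis--Strauss theorem to $L=\delta(A+\varepsilon)$ and $\beta(w)=|w|^{1/m}\operatorname{sgn}w$. It gives $w_\varepsilon\in D(A)$ such that $v_\varepsilon:=\beta(w_\varepsilon)$ satisfies $v_\varepsilon+\delta(A+\varepsilon)w_\varepsilon=\phi$. Integrating this equation over $\{w_\varepsilon<0\}$ and over $\{w_\varepsilon>k^m\}$, and using \eqref{eq:kato}, we find $v_\varepsilon\geq0$ and
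\begin{equation}\label{eq:levels}
\int_M(v_\varepsilon-k)_+\,d\mu\leq\int_M(\phi-k)_+\,d\mu\qquad\text{for all }k\geq0 .
\end{equation}
Thus $\|v_\varepsilon\|_p\leq\|\phi\|_p$ for $p=1,2,\infty$; for $p=2$, integrate \eqref{eq:levels} in $k$. If $\varepsilon'<\varepsilon$, integrating the difference of the two equations over $\{w_\varepsilon>w_{\varepsilon'}\}$ shows that $v_\varepsilon\leq v_{\varepsilon'}$. So, as $\varepsilon\to0$, $v_\varepsilon$ increases to some $v\in X$ with the same bounds, and $v_\varepsilon\to v$, $w_\varepsilon\to v^m$ in $L^1(M)$. Since $A$ is closed, $v=J_\delta\phi$.

\emph{Convergence of the scheme.} We claim that $J_\delta\phi\to\phi$ in $L^1(M)$ as $\delta\to0$. Let $Q_r:=r^{-1}\int_0^rP_t\,dt$. For fixed $r$,
\[
Q_r(J_\delta\phi-\phi)=-\frac\delta r\,(I-P_r)(J_\delta\phi)^m\longrightarrow0\qquad\text{in }L^1(M).
\]
The operator $Q_r$ is symmetric, and $Q_r\phi\to\phi$ in $L^2(M)$ as $r\to0$. It follows that $\int_M(J_\delta\phi-\phi)\phi\,d\mu\to0$. Since $\|J_\delta\phi\|_2\leq\|\phi\|_2$, this gives $J_\delta\phi\to\phi$ in $L^2(M)$. Since $\|J_\delta\phi\|_1\leq\|\phi\|_1$, dominated convergence gives $\|J_\delta\phi-\phi\|_1\leq2\|(\phi-J_\delta\phi)_+\|_1\to0$.

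Now fix $a>0$ and let $Bv:=A(v^m)$ on $\{v\in X:\ v\leq a,\ v^m\in D(A)\}$. By the claim, $\overline{D(B)}=\{\phi\in X:\phi\leq a\}$. On this set $(I+\delta B)^{-1}=J_\delta$, so the Crandall--Liggett theorem applies.
\end{proof}

\end{document}
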